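\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[Rotational symmetry by counting dimensions]{Rotational symmetry of steady Ricci solitons by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Brendle's theorem that an asymptotically cylindrical steady gradient Ricci soliton with positive sectional curvature is rotationally symmetric. The Killing vector fields arise as the kernel of a linear map between two solution spaces, whose dimensions are estimated by a single three circles lemma. No rate of convergence to the cylinder is needed, and the argument is the same in every dimension $n \geq 3$.
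\end{abstract}
\maketitle

\section{Introduction}

For each $n \geq 3$ there is, up to scaling, exactly one complete, non-flat, rotationally symmetric steady gradient Ricci soliton on $\mathbb{R}^n$. This is the Bryant soliton (see \cite{Bryant} and \cite{Chow-et-al}, Chapter 1). Brendle showed that it is the only non-flat $\kappa$-noncollapsed steady gradient soliton in dimension $3$ \cite{Brendle1}, and characterized it in higher dimensions by its behavior at infinity \cite{Brendle2}. Our purpose is to give a simpler proof of the latter result.

Throughout, $(M,g)$ is a complete connected manifold of dimension $n$ with positive sectional curvature, and $\Ric = D^2 f$ for a smooth function $f$. We write $X = \nabla f$, and $\Phi_t$ is the flow of $-X$. The following notion is taken from \cite{Brendle2}.

\begin{definition}
The soliton $(M,g)$ is called asymptotically cylindrical if it has these two properties: \\
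(i) Outside a compact set, $\Lambda_1 \leq d \cdot R \leq \Lambda_2$, where $R$ is the scalar curvature, $d$ is the distance from a fixed point, and $\Lambda_1,\Lambda_2$ are positive constants. \\
(ii) Whenever $p_m \to \infty$ and $r_m \, R(p_m) \to \frac{n-1}{2}$, the pointed flows $(M,r_m^{-1} \, \Phi_{r_m t}^*(g),p_m)$, $t \in (0,1)$, converge in the smooth Cheeger-Gromov sense to $S^{n-1} \times \mathbb{R}$ with the metrics
\[(n-2)(2-2t) \, g_{S^{n-1}} + dz \otimes dz.\]
Here $g_{S^{n-1}}$ is the metric of the unit sphere.
\end{definition}

\begin{theorem}[S.~Brendle \cite{Brendle1}, \cite{Brendle2}]
\label{main.theorem}
An asymptotically cylindrical steady gradient Ricci soliton of dimension $n \geq 3$ with positive sectional curvature is rotationally symmetric. Hence, up to scaling, it is isometric to the Bryant soliton.
\end{theorem}

The proof in \cite{Brendle2} has four stages. A roundness estimate shows that the curvature approaches that of the cylinder at a polynomial rate. This rate is used to build approximate Killing vector fields. These are corrected by solving an inhomogeneous elliptic equation with control on the growth of the solution. Finally, a Liouville theorem for the Lichnerowicz equation yields exact Killing vector fields.

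Several authors have since weakened the curvature assumption. Zhao and Zhu \cite{Zhao-Zhu} replace it by a pinching condition, and Law \cite{Law2} by a bound on the dimension of a weighted $L^2$ kernel. Both arguments rest on a sharpened roundness estimate and on approximate Killing vector fields. Chan and Lai \cite{Chan-Lai} remove the assumption altogether, using the exponential asymptotics of Bamler and Lai \cite{Bamler-Lai}, the rigidity case of the positive mass theorem, and the classification of locally conformally flat solitons. We do not recover these extensions.

The proof below needs no roundness estimate, and indeed no rate of convergence at all. For small $\varepsilon>0$, we consider the following spaces of vector fields and symmetric $(0,2)$-tensors on $M$:
\begin{align*}
\mathcal{V} &= \{V: \Delta V + D_X V = 0, \ |V| = O(f^{\frac{1}{2}+\varepsilon})\}, \\
\mathcal{H} &= \{h: \Delta_L h + \mathscr{L}_X(h) = 0, \ |h| = O(f^\varepsilon)\}.
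\end{align*}
By comparison with the cylinder, we show that
\[\dim \mathcal{V} \geq 1+n+\tfrac{n(n-1)}{2} \qquad \text{and} \qquad \dim \mathcal{H} \leq n+2.\]
The map $V \mapsto \mathscr{L}_V(g)$ sends $\mathcal{V}$ to $\mathcal{H}$, so there are at least $\frac{n(n-1)}{2}-1$ independent Killing vector fields. This suffices, because $\mathfrak{so}(n)$ has no subalgebra of codimension one. The two inequalities are proved in Sections \ref{lower.bound} and \ref{upper.bound} from one lemma, which is obtained in Section \ref{three.circles} by compactness. The only analytic tools are the maximum principle, interior estimates for linear equations, and the solvability of a linear Dirichlet problem.

A number of ingredients come from earlier work. The two linear equations and the identity linking them (Lemma \ref{commutation}) are due to Brendle \cite{Brendle1}, \cite{Brendle2}. So are the parabolic blow-down to translation invariant solutions, Proposition \ref{asymptotics}, and the barrier in Lemma \ref{max.principle.h}. We include proofs of all of these. Three circles lemmas for elliptic equations go back at least to Simon \cite{Simon}, and proving weighted estimates by rescaling at a maximum point is a standard device. Colding and Minicozzi \cite{Colding-Minicozzi} counted harmonic functions of polynomial growth by comparison with a model at infinity. Ding \cite{Ding} and Xu \cite{Xu} constructed such functions from Dirichlet problems and a three circles theorem, and Law \cite{Law1} adapted these methods to the scalar drift Laplacian on ends which approach a paraboloid at a polynomial rate. The closest precedent for our last step is \cite{Law2}, where the loss of symmetry is bounded by the dimension of a kernel and then excluded by the gap in the dimensions of subalgebras of $\mathfrak{so}(n)$. What we add is the direct comparison of $\mathcal{V}$ with $\mathcal{H}$, which makes quantitative asymptotics unnecessary.

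\section{The geometry at infinity}

We will use the standard identities (cf. \cite{Chow-et-al}, Chapter 1)
\begin{equation}
\label{identities}
\nabla R = -2 \, \Ric(X), \qquad \Delta R + \langle X,\nabla R \rangle = -2 \, |\Ric|^2.
\end{equation}
The first one shows that $R+|X|^2$ is constant, and we scale the metric so that this constant is $1$. Then $|X| \leq 1$, $|X| \to 1$ at infinity, and
\begin{equation}
\label{drift.f}
\Delta f + \langle X,\nabla f \rangle = 1.
\end{equation}
The positive function $R$ tends to zero, so it has a maximum at some point $p_0$. As $D^2 f = \Ric > 0$, it follows from (\ref{identities}) that $p_0$ is the only critical point of $f$, and also the only critical point of $R$. By strict convexity, $f$ is proper and has its minimum at $p_0$. We normalize $f(p_0)=1$. For $r>1$, the level set $\{f=r\}$ is a sphere, and each non-constant integral curve of $X$ meets it exactly once.

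\begin{proposition}[cf. \cite{Brendle2}, Proposition 2.1]
\label{asymptotics}
The function $f \, R$ tends to $\frac{n-1}{2}$ at infinity. Furthermore, there is a constant $c_0>0$ such that $\Ric \geq 2c_0 \, f^{-2} \, g$ on $M$.
\end{proposition}

\textbf{Proof.}
Let $q_m \to \infty$, and fix $t_0 \in (0,1)$ with $\frac{n-1}{2} \, t_0 < \Lambda_1$. Since $|X| \leq 1$, property (i) gives $\liminf_{\tau \to \infty} \tau \, R(\Phi_{-\tau}(q_m)) \geq \Lambda_1$. By the intermediate value theorem, there exists $r_m>0$ such that the point $p_m = \Phi_{-r_m t_0}(q_m)$ satisfies $r_m \, R(p_m) = \frac{n-1}{2}$. Note that $f(p_m) \geq f(q_m) \to \infty$. Property (ii) at time $t_0$ now says that $(M,r_m^{-1} g,q_m)$ converges to a round cylinder.

The sequence $q_m$ was arbitrary. Therefore, at infinity we have $|\nabla R| = o(R^{\frac{3}{2}})$ and $\Delta R = o(R^2)$, and the eigenvalues of $R^{-1} \, \Ric$ tend to $0,\frac{1}{n-1},\hdots,\frac{1}{n-1}$. By (\ref{identities}),
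\[|\Ric(X)| = o(R^{\frac{3}{2}}), \qquad 2 \, \Ric(X,X) = -\langle X,\nabla R \rangle = \Big ( \frac{2}{n-1}+o(1) \Big ) \, R^2.\]
The second relation can be written as $\langle X,\nabla R^{-1} \rangle = (\frac{2}{n-1}+o(1)) \, \langle X,\nabla f \rangle$, and integration along the flow gives $f \, R \to \frac{n-1}{2}$. The first relation shows that the direction of $X$ approaches the lowest eigenspace of $\Ric$. Hence, for $v \perp X$ and $\alpha \in \mathbb{R}$,
\[\Ric(v+\alpha X,v+\alpha X) = \Big ( \frac{1}{n-1}+o(1) \Big ) \, (R \, |v|^2 + R^2 \, \alpha^2),\]
the mixed term being $o(R^{\frac{3}{2}}) \, |v| \, |\alpha|$. This proves the lower bound for $\Ric$ near infinity. On a compact set, it holds because $\Ric>0$. \\

We parametrize the shrinking cylinders by $s=1-t$, and put
\[\overline{g}(s) = 2(n-2) \, s \, g_{S^{n-1}} + dz \otimes dz, \qquad s \in (0,\infty).\]
The next result restates property (ii) in coordinates adapted to $X$. We will never need to compare the coordinates at two different scales.

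\begin{proposition}
\label{charts}
Let $r_m \to \infty$. After passing to a subsequence, there are diffeomorphisms $F_m: S^{n-1} \times \mathbb{R} \to M \setminus \{p_0\}$, taking $\{z=0\}$ to $\{f=r_m\}$ and $\frac{\partial}{\partial z}$ to $r_m^{\frac{1}{2}} X$, such that the maps $F_{m,s} = \Phi_{r_m(1-s)} \circ F_m$ satisfy
\[r_m^{-1} \, f \circ F_{m,s} \to s \quad \text{in $C_{loc}^0$}, \qquad r_m^{-1} \, F_{m,s}^*(g) \to \overline{g}(s) \quad \text{in $C_{loc}^\infty$}\]
on $S^{n-1} \times \mathbb{R} \times (0,\infty)$.
\end{proposition}

\textbf{Proof.}
Since $\langle X,\nabla f \rangle \to 1$ at infinity, we have
\begin{equation}
\label{f.along.flow}
f \circ \Phi_{r_m(1-s)} = (s+o(1)) \, r_m \quad \text{on $\{f=r_m\}$},
\end{equation}
uniformly for $s$ in compact subsets of $(0,\infty)$. Choose points $q_m \in \{f=r_m\}$ and a number $K>1$. By (\ref{f.along.flow}) and Proposition \ref{asymptotics}, property (ii) applies to the points $\Phi_{r_m(1-K)}(q_m)$ and the scales $K r_m$. Substituting $s=K(1-t)$, we find that the flows $(M,r_m^{-1} \, \Phi_{r_m(1-s)}^*(g),q_m)$ converge to $\overline{g}(s)$ for $s \in (0,K)$. By a diagonal argument, they converge for $s \in (0,\infty)$. Let $\psi_m$ be embeddings of larger and larger parts of the cylinder which realize this convergence, with base point in $\{z=0\}$.

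With respect to the metric $r_m^{-1} g$, the function $\zeta_m = r_m^{-\frac{1}{2}} (f-r_m)$ has gradient $r_m^{\frac{1}{2}} X$, of length $|X|$, and Hessian $r_m^{-\frac{1}{2}} \, \Ric$. Thus a subsequence of $\zeta_m \circ \psi_m$ converges smoothly to a function which has parallel unit gradient and vanishes at the base point. After a reflection, this function is $z$. It follows that $\psi_m^*(r_m^{\frac{1}{2}} X) \to \frac{\partial}{\partial z}$, and that $\zeta_m \circ \psi_m$ vanishes on the graph of a function $\eta_m: S^{n-1} \to \mathbb{R}$, where $\eta_m \to 0$ smoothly. As $\{f=r_m\}$ is connected, it equals the image of this graph. Define
\[F_m(x,z) = \Phi_{-\sqrt{r_m} \, z} \big ( \psi_m(x,\eta_m(x)) \big ).\]
Then $\psi_m^{-1} \circ F_m$ converges to the identity in $C_{loc}^\infty$, which gives the convergence of the metrics. The statement about $f$ follows from (\ref{f.along.flow}) and the identity $F_{m,s}(x,z) = F_{m,s+z/\sqrt{r_m}}(x,0)$. \\

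These coordinates cover entire annuli. Indeed, $f$ increases along the flow of $X$. So if $f(q)/r_m$ lies in a fixed compact subset of $(0,\infty)$, then (\ref{f.along.flow}) gives
\begin{equation}
\label{covering}
q = F_{m,s}(x,0) \quad \text{with $x \in S^{n-1}$ and $s = f(q)/r_m+o(1)$.}
\end{equation}

\section{A three circles lemma}

\label{three.circles}

By a tensor of rank $k$ we mean a symmetric $(0,k)$-tensor. We treat one-forms $\omega$ and tensors $h$ of rank $2$ simultaneously. Their Lichnerowicz Laplacians are
\begin{align*}
\Delta_L \omega_i &= \Delta \omega_i - \Ric_i^l \, \omega_l, \\
\Delta_L h_{ik} &= \Delta h_{ik} + 2 \, R_{ijkl} \, h^{jl} - \Ric_i^l \, h_{kl} - \Ric_k^l \, h_{il},
\end{align*}
and $\Delta_L=\Delta$ on functions. Put $L = \Delta_L + \mathscr{L}_X$. Since $DX=\Ric$, we have
\begin{equation}
\label{formula.for.L}
L\omega = \Delta \omega + D_X \omega, \qquad (Lh)_{ik} = \Delta h_{ik} + D_X h_{ik} + 2 \, R_{ijkl} \, h^{jl}.
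\end{equation}

Let $k \in \{1,2\}$, and let $I \subset (0,\infty)$ be an open interval. A \textit{model solution} on $I$ is a smooth family $\overline{u}(s)$, $s \in I$, of tensors of rank $k$ on $S^{n-1} \times \mathbb{R}$ which do not depend on $z$ and satisfy
\[\frac{\partial}{\partial s} \overline{u}(s) + \Delta_{L,\overline{g}(s)} \overline{u}(s) = 0.\]
Using symmetric products, write $\overline{u}(s) = \sum_{j=0}^k u_j(s) \cdot dz^{k-j}$, where $u_j(s)$ is a tensor of rank $j$ on $S^{n-1}$. The equation decouples into
\[\frac{\partial}{\partial s} u_j(s) = -\frac{1}{2(n-2) \, s} \, \Delta_{L,S^{n-1}} u_j(s).\]
For each $j$, fix an $L^2$-orthonormal basis of eigentensors of $-\Delta_{L,S^{n-1}}$. If $\chi$ is a member of this basis with eigenvalue $\mu$, we call the model solution
\[s^{\frac{\mu}{2(n-2)}} \, \chi \cdot dz^{k-j}\]
a \textit{mode} of rank $k$, and we call
\[\lambda = \frac{\mu}{2(n-2)} - \frac{j}{2}\]
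its \textit{exponent}. The norm of this mode with respect to $\overline{g}(s)$ is $s^\lambda$ times a fixed function on $S^{n-1}$. Only finitely many modes have exponent below any given bound. Every model solution has an expansion in modes with constant coefficients, and this expansion is $L^2$-orthogonal for each $s$. Hence, if a mode with exponent $\lambda$ occurs in $\overline{u}$, there is a constant $c>0$ such that
\begin{equation}
\label{mode.bound}
\sup_{S^{n-1} \times \mathbb{R}} |\overline{u}(s)|_{\overline{g}(s)} \geq c \, s^\lambda \quad \text{for all $s \in I$.}
\end{equation}

\begin{lemma}
\label{blow.down}
Let $r_m$ and $F_m$ be as in Proposition \ref{charts}, and let $w$ be a continuous function on $I$. Let $u_m$ be tensors of rank $k$ such that, for each compact interval $J \subset I$ and all large $m$,
\[Lu_m = 0 \quad \text{and} \quad |u_m| \leq w(f/r_m) \quad \text{on $\{f/r_m \in J\}$.}\]
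Then a subsequence of $\hat{u}_m(s) = r_m^{-\frac{k}{2}} \, F_{m,s}^*(u_m)$ converges in $C_{loc}^\infty$ to a model solution $\overline{u}$ on $I$ with $|\overline{u}(s)|_{\overline{g}(s)} \leq w(s)$.

Suppose in addition that $q_m$ are points for which $f(q_m)/r_m$ stays in a compact subset of $I$. Then $r_m^{\frac{1}{2}} \, |Du_m(q_m)|$ is bounded along the subsequence. If $|u_m(q_m)| \geq 1$ for all $m$, then $\overline{u} \not\equiv 0$.
\end{lemma}

\textbf{Proof.}
Let $g_m(s) = r_m^{-1} \, F_{m,s}^*(g)$. With respect to this metric,
\begin{equation}
\label{norms}
|\hat{u}_m(s)| = |u_m| \circ F_{m,s}, \qquad |D\hat{u}_m(s)| = r_m^{\frac{1}{2}} \, |Du_m| \circ F_{m,s}.
\end{equation}
Since $\frac{\partial}{\partial s} \hat{u}_m = r_m^{1-\frac{k}{2}} \, F_{m,s}^*(\mathscr{L}_X u_m)$, we have
\[\frac{\partial}{\partial s} \hat{u}_m + \Delta_{L,g_m(s)} \hat{u}_m = 0, \qquad \mathscr{L}_{\frac{\partial}{\partial z}} \hat{u}_m = r_m^{-\frac{1}{2}} \, \frac{\partial}{\partial s} \hat{u}_m.\]
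The first equation is a linear parabolic system in the time variable $-s$. Its coefficients converge smoothly, and the solutions $\hat{u}_m$ are locally uniformly bounded. By interior estimates, a subsequence converges in $C_{loc}^\infty$. The second equation shows that the limit does not depend on $z$. The remaining statements follow from (\ref{covering}) and (\ref{norms}). \\

\begin{corollary}
\label{gradient}
If $Lu=0$ on $M$ and $|u| = O(f^\gamma)$, then $|Du| = O(f^{\gamma-\frac{1}{2}})$.
\end{corollary}

\textbf{Proof.}
Otherwise, $f^{\frac{1}{2}-\gamma} \, |Du| \to \infty$ along a sequence $q_m \to \infty$. This contradicts Lemma \ref{blow.down}, applied with $r_m=f(q_m)$ and $u_m = r_m^{-\gamma} \, u$. \\

The following lemma is our main tool.

\begin{lemma}
\label{key.lemma}
Suppose that $\gamma \in \mathbb{R}$ is not the exponent of a mode of rank $k$. Then there is a constant $\Lambda>1$ with the following property. Let $1 \leq \rho_1 < \rho_2$, and let $u \not\equiv 0$ be a tensor of rank $k$ with $Lu=0$ on $\{\rho_1 \leq f \leq \rho_2\}$. If the maximum of $f^{-\gamma} \, |u|$ over this region is attained at $q$, then
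\[f(q) \leq \Lambda \, \rho_1 \qquad \text{or} \qquad f(q) \geq \Lambda^{-1} \, \rho_2.\]
\end{lemma}

\textbf{Proof.}
Suppose that for each integer $m \geq 2$ the choice $\Lambda=m$ admits a counterexample $u_m,q_m$. Put $r_m = f(q_m) > m$, and normalize $|u_m(q_m)|=1$. Then
\[|u_m| \leq (f/r_m)^\gamma \quad \text{on $\{m^{-1} \leq f/r_m \leq m\}$.}\]
Lemma \ref{blow.down} produces a non-zero model solution on $(0,\infty)$ with $|\overline{u}(s)|_{\overline{g}(s)} \leq s^\gamma$. Let $\lambda$ be the exponent of a mode which occurs in $\overline{u}$. By (\ref{mode.bound}), we have $c \, s^\lambda \leq s^\gamma$ for all $s>0$. Thus $\lambda=\gamma$, contrary to our assumption. \\

From now on, we fix $\varepsilon>0$ such that no mode of rank $1$ has exponent $\frac{1}{2}+\varepsilon$, and no mode of rank $2$ has exponent in $(0,2\varepsilon]$. We also fix sequences $r_m \to \infty$ and $F_m$ as in Proposition \ref{charts}.

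\section{A lower bound for the number of vector fields}

\label{lower.bound}

In this section we work with the one-forms dual to the vector fields in $\mathcal{V}$. Let $x_1,\hdots,x_n$ be the coordinate functions on $S^{n-1} \subset \mathbb{R}^n$, and let $E$ be the space of one-forms on $S^{n-1} \times \mathbb{R}$ spanned by
\[dz, \qquad dx_i, \qquad x_i \, dx_j - x_j \, dx_i.\]
Its dimension is $N = 1+n+\frac{n(n-1)}{2}$. We fix a norm $\|\cdot\|$ on $E$.

\begin{lemma}
\label{modes.1}
Each element of $E$ is the value at $s=1$ of a linear combination of modes with exponent at most $\frac{1}{2}$.
\end{lemma}

\textbf{Proof.}
The constant function $1$, the exact forms $dx_i$, and the Killing forms $x_i \, dx_j - x_j \, dx_i$ are eigentensors of $-\Delta_{L,S^{n-1}}$ with eigenvalues $0$, $n-1$, and $2(n-2)$. The corresponding exponents are $0$, $\frac{1}{2(n-2)}$, and $\frac{1}{2}$. \\

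For $e \in E$, consider the one-form $\xi_m(e) = r_m^{\frac{1}{2}} \, (F_m^{-1})^*(e)$ on $M \setminus \{p_0\}$. Let $\omega_m(e)$ be the solution of the Dirichlet problem
\[L\omega = 0 \quad \text{on $\{f \leq r_m\}$}, \qquad \omega = \xi_m(e) \quad \text{at each point of $\{f=r_m\}$.}\]
By (\ref{formula.for.L}), this is the Euler-Lagrange equation of $\int |D\omega|^2 \, \exp(f)$, so there is a unique smooth solution. The map $e \mapsto \omega_m(e)$ is linear and injective.

\begin{lemma}
\label{max.principle.omega}
There is a constant $C$ such that, for $\|e\|=1$ and $m$ large,
\begin{align*}
|\omega_m(e)| &\leq C && \text{on $\{f \leq r_m\}$,} \\
|\omega_m(e)-\xi_m(e)| &\leq C \, (1-f/r_m) && \text{on $\{r_m/2 \leq f \leq r_m\}$.}
\end{align*}
\end{lemma}

\textbf{Proof.}
Write $\omega=\omega_m(e)$, $\xi=\xi_m(e)$, and $\Omega = \{r_m/2 \leq f \leq r_m\}$. Since $e$ does not depend on $z$, we have $\mathscr{L}_X \xi=0$, and so $r_m^{-\frac{1}{2}} \, F_{m,s}^*(\xi) = e$ for all $s$. Proposition \ref{charts} and (\ref{covering}) then give a uniform constant $C_1$ such that
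\[|\xi| \leq C_1, \qquad |L\xi| = |\Delta_L \xi| \leq C_1 \, r_m^{-1} \qquad \text{on $\Omega$.}\]
As $\Delta |\omega|^2 + \langle X,\nabla |\omega|^2 \rangle = 2 \, |D\omega|^2 \geq 0$, the maximum principle yields $|\omega| \leq C_1$. Consequently, the function
\[\varphi = |\omega-\xi| - 4C_1 \, (1-f/r_m)\]
is nonpositive on $\partial \Omega$. Wherever $\varphi>0$, we have $\omega \neq \xi$, and Kato's inequality and (\ref{drift.f}) give
\[\Delta \varphi + \langle X,\nabla \varphi \rangle \geq -|L\xi| + 4C_1 \, r_m^{-1} > 0.\]
So $\varphi$ has no positive maximum, and $\varphi \leq 0$ on $\Omega$. \\

\begin{theorem}
\label{dim.V}
We have $\dim \mathcal{V} \geq 1+n+\frac{n(n-1)}{2}$.
\end{theorem}

\textbf{Proof.}
Let $\gamma=\frac{1}{2}+\varepsilon$, and let $\Lambda$ be the constant from Lemma \ref{key.lemma} for $k=1$. We claim that, if $m$ is large, then
\begin{equation}
\label{growth}
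\sup_{\{f \leq r_m\}} f^{-\gamma} \, |\omega_m(e)| \leq \sup_{\{f \leq \Lambda\}} |\omega_m(e)| \quad \text{for all $e \in E$.}
\end{equation}
Suppose instead that, along a subsequence, the inequality fails for unit vectors $e_m \in E$. We may assume that $e_m \to e \neq 0$. Since $f \geq 1$, the maximum of $f^{-\gamma} \, |\omega_m(e_m)|$ is not attained in $\{f \leq \Lambda\}$. By Lemma \ref{key.lemma} with $\rho_1=1$ and $\rho_2=r_m$, it is attained in $\{f \geq \Lambda^{-1} r_m\}$. The first estimate in Lemma \ref{max.principle.omega} therefore improves to
\[|\omega_m(e_m)| \leq C \, \Lambda^\gamma \, (f/r_m)^\gamma \quad \text{on $\{f \leq r_m\}$.}\]
By Lemma \ref{blow.down}, we obtain in the limit a model solution $\overline{\omega}$ on $(0,1)$ with $|\overline{\omega}(s)|_{\overline{g}(s)} \leq C \, \Lambda^\gamma \, s^\gamma$. Letting $s \to 0$ in (\ref{mode.bound}), we see that no mode with exponent at most $\frac{1}{2}$ occurs in $\overline{\omega}$. However, the second estimate in Lemma \ref{max.principle.omega} gives
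\[|\overline{\omega}(s)-e|_{\overline{g}(s)} \leq C \, (1-s) \quad \text{for $s \in (\tfrac{1}{2},1)$.}\]
Thus $\overline{\omega}(s) \to e$ uniformly as $s \to 1$, and Lemma \ref{modes.1} shows that such a mode does occur. This contradiction proves (\ref{growth}).

By (\ref{growth}), the $L^2$ inner product on $\{f \leq 2\Lambda\}$ is positive definite on the $N$-dimensional space $\omega_m(E)$. Choose an orthonormal basis for each $m$. By interior elliptic estimates, its members are bounded on $\{f \leq \Lambda\}$ by a constant $C'$ independent of $m$. By (\ref{growth}), they are bounded by $C' f^\gamma$ on $\{f \leq r_m\}$. Along a subsequence, they converge in $C_{loc}^\infty(M)$ to $N$ solutions of $L\omega=0$ with $|\omega| \leq C' f^\gamma$. The limits are orthonormal on $\{f \leq 2\Lambda\}$, so the dual vector fields are linearly independent elements of $\mathcal{V}$. \\

\section{An upper bound for the Lichnerowicz equation}

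\label{upper.bound}

As before, we start with the cylinder.

\begin{lemma}
\label{modes.2}
Every mode of rank $2$ has exponent at least $-1$, and exactly $n+2$ of these modes have nonpositive exponent.
\end{lemma}

\textbf{Proof.}
On the unit sphere, $\Delta_L$ equals $\Delta$ on functions and on pure trace tensors, $\Delta-(n-2)$ on one-forms, and $\Delta-2(n-1)$ on trace-free tensors. In terms of the eigenvalue $\nu \geq 0$ of $-\Delta$, the exponents are therefore as follows:
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\beta \, dz^2 & \beta \, g_{S^{n-1}} & \sigma \cdot dz & \chi \\ \hline
\frac{\nu}{2(n-2)} & \frac{\nu}{2(n-2)}-1 & \frac{\nu}{2(n-2)} & \frac{\nu+2}{2(n-2)}
\end{array}\]
Here $\beta$ is a function, $\sigma$ is a one-form, and $\chi$ is a trace-free tensor on $S^{n-1}$. On functions, $\nu=0$ has multiplicity $1$, $\nu=n-1$ has multiplicity $n$, and all other eigenvalues are at least $2n$. Since $n-1 \leq 2(n-2) < 2n$, the first column contributes one nonpositive exponent and the second contributes $n+1$. In the third column $\nu>0$, because the sphere carries no non-zero parallel one-form. The exponents in the fourth column are positive as well. \\

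The next lemma is the only place where positive sectional curvature, rather than positive Ricci curvature, is used.

\begin{lemma}[cf. \cite{Brendle2}, Lemma 4.2]
\label{max.principle.h}
There is a constant $C$ such that, for every $r>1$ and every tensor $h$ of rank $2$ with $Lh=0$ on $\{f \leq r\}$,
\[\sup_{\{f \leq r\}} |h| \leq C \, r^2 \sup_{\{f=r\}} |h|.\]
\end{lemma}

\textbf{Proof.}
Let $B = \Ric - c_0 \, r^{-2} \, g$. By Proposition \ref{asymptotics} and the bound $R \leq 1$, we have $c_0 \, r^{-2} \, g \leq B \leq g$ on $\{f \leq r\}$. The evolution equation $\frac{\partial}{\partial t} \Ric = \Delta_L \Ric$ for the Ricci flow $\Phi_t^*(g)$ says that $L(\Ric)=0$, while $Lg = 2 \, \Ric$. Hence $LB$ is negative definite.

Let $\theta \geq 0$ be minimal such that $-\theta B \leq h \leq \theta B$ on $\{f \leq r\}$. We may assume that $\theta>0$. After changing the sign of $h$ if necessary, the nonnegative tensor $S = \theta B-h$ has a unit null vector $v$ at some point $q$. Suppose that $f(q)<r$. Extending $v$ by parallel transport along the geodesics from $q$, we obtain $(\Delta S+D_X S)(v,v) \geq 0$ at $q$. Diagonalizing $S$ shows that $R_{ijkl} \, v^i \, v^k \, S^{jl} \geq 0$, since the sectional curvature is positive. Thus $(LS)(v,v) \geq 0$, which is impossible because $LS = \theta \, LB$.

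It follows that $f(q)=r$, and so
\[\theta \, c_0 \, r^{-2} \leq \theta \, B(v,v) = h(v,v) \leq \sup_{\{f=r\}} |h|.\]
Since $-\theta g \leq h \leq \theta g$, the lemma is proved. \\

\begin{theorem}
\label{dim.H}
We have $\dim \mathcal{H} \leq n+2$.
\end{theorem}

\textbf{Proof.}
Let $\overline{h}_1,\hdots,\overline{h}_{n+2}$ be the modes of rank $2$ with nonpositive exponent. If $\dim \mathcal{H}>n+2$, then for each $m$ there is a non-zero $h_m \in \mathcal{H}$ such that
\begin{equation}
\label{orthogonality}
\int_{S^{n-1} \times \{0\}} \langle F_m^*(h_m),\overline{h}_i(1) \rangle_{\overline{g}(1)} = 0 \quad \text{for $i=1,\hdots,n+2$.}
\end{equation}
Let $w(s) = \max \{s^{-3},s^{2\varepsilon}\}$. The function $|h_m|/w(f/r_m)$ tends to zero at infinity, so it attains its maximum at some point $q_m$. We scale $h_m$ so that this maximum is $1$.

Neither $-3$ nor $2\varepsilon$ is the exponent of a mode of rank $2$. Let $\Lambda$ be the larger of the two constants provided by Lemma \ref{key.lemma}. If $f(q_m) \leq r_m$, we apply that lemma on $\{1 \leq f \leq r_m\}$ with $\gamma=-3$. If $f(q_m) \geq r_m$, we apply it on $\{r_m \leq f \leq 2\Lambda \, f(q_m)\}$ with $\gamma=2\varepsilon$. In either case,
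\[f(q_m) \leq \Lambda \qquad \text{or} \qquad \Lambda^{-1} \leq f(q_m)/r_m \leq \Lambda.\]
The first alternative implies $|h_m(q_m)| \geq \Lambda^{-3} \, r_m^3$. Since $|h_m| \leq 1$ on $\{f=r_m\}$, Lemma \ref{max.principle.h} rules this out for large $m$. So the second alternative holds, and $|h_m(q_m)| \geq 1$ because $w \geq 1$.

Lemma \ref{blow.down} now yields a non-zero model solution $\overline{h}$ on $(0,\infty)$ with $|\overline{h}(s)|_{\overline{g}(s)} \leq w(s)$. Letting $s \to \infty$ in (\ref{mode.bound}), we see that each mode occurring in $\overline{h}$ has exponent at most $2\varepsilon$. By our choice of $\varepsilon$, this means that $\overline{h}$ is a linear combination of $\overline{h}_1,\hdots,\overline{h}_{n+2}$. But (\ref{orthogonality}) passes to the limit, and forces all the coefficients to vanish. This is a contradiction. \\

\section{Proof of Theorem \ref{main.theorem}}

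The spaces $\mathcal{V}$ and $\mathcal{H}$ are related by the following identity.

\begin{lemma}[cf. \cite{Brendle1}, Theorem 4.1]
\label{commutation}
For every vector field $V$, we have $L(\mathscr{L}_V(g)) = \mathscr{L}_{\Delta V+D_X V}(g)$.
\end{lemma}

\textbf{Proof.}
The linearization of $2 \, \Ric$ in a direction $h$ is $-\Delta_L h + \mathscr{L}_Z(g)$, where $Z = \mathrm{div} \, h - \frac{1}{2} \, \nabla (\mathrm{tr} \, h)$ (see \cite{Besse}, Theorem 1.174). For $h = \mathscr{L}_V(g)$, we have $Z = \Delta V + \Ric(V)$, and diffeomorphism invariance gives
\[-\Delta_L h + \mathscr{L}_Z(g) = \mathscr{L}_V(2 \, \Ric) = \mathscr{L}_V \mathscr{L}_X(g) = \mathscr{L}_X(h) - \mathscr{L}_{[X,V]}(g).\]
Thus $Lh = \mathscr{L}_{Z+[X,V]}(g)$. It remains to note that $[X,V] = D_X V - \Ric(V)$. \\

By Lemma \ref{commutation} and Corollary \ref{gradient}, the linear map $V \mapsto \mathscr{L}_V(g)$ sends $\mathcal{V}$ into $\mathcal{H}$. Its kernel consists of Killing vector fields. By Theorems \ref{dim.V} and \ref{dim.H}, the dimension of this kernel is at least
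\[1+n+\frac{n(n-1)}{2} - (n+2) = \dim \mathfrak{so}(n) - 1.\]
Since $M$ is complete, the same lower bound holds for the dimension of the isometry group $G$ of $(M,g)$. Every isometry fixes $p_0$, the only critical point of $R$, and is determined by its differential there. So $G$ is a Lie subgroup of $O(T_{p_0} M)$, and its Lie algebra $\mathfrak{g}$ has codimension at most one in $\mathfrak{so}(n)$.

Suppose that the codimension is one, and let $A$ span the orthogonal complement of $\mathfrak{g}$ with respect to an invariant inner product. For each $Y \in \mathfrak{g}$, the skew-symmetric map $[Y,\cdot]$ preserves $\mathfrak{g}$. It therefore preserves the line $\mathbb{R} A$, and so $[Y,A]=0$. Thus $A$ lies in the center of $\mathfrak{so}(n)$, which is trivial for $n \geq 3$. This contradiction shows that $G$ contains $SO(T_{p_0} M)$.

As $M$ is noncompact, some geodesic starting at $p_0$ is a ray. By symmetry, all of them are. Hence $\exp_{p_0}$ is a diffeomorphism, and in polar coordinates $g = d\rho^2 + \phi(\rho)^2 \, g_{S^{n-1}}$ for some function $\phi$. By (\ref{identities}), the vector field $X$ is invariant under $G$, so $f$ depends only on $\rho$. Therefore $(M,g)$ is a rotationally symmetric soliton on $\mathbb{R}^n$. By the uniqueness statement recalled at the beginning of the introduction, it is the Bryant soliton up to scaling.

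\end{document}
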